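\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[bookmarks=false]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\bB}{\mathbb B}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}

\begin{document}
\title[Direct images and a single Frobenius trace]{Generation of direct images of pluricanonical bundles by a single Frobenius trace}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
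We give a short proof of Ejiri's theorem on the generic global generation of direct images of pluricanonical bundles in positive characteristic.
The proof applies the Frobenius trace once and counts degrees of monomials.
It uses no higher cohomology, no Castelnuovo--Mumford regularity and no limit over powers of Frobenius.
We also derive the general form of the theorem, for pairs and for bases that map to a variety with a suitable endomorphism.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{section:intro}

Our starting point is the following relative version of Fujita's freeness conjecture.

\begin{conj}[\textup{\cite[Conjecture~1.3]{PS14}}]\label{conj:PS}
Let $f:X\to Y$ be a morphism between smooth complex projective varieties, let $n=\dim Y$, and let $\cL$ be ample on $Y$.
Then $f_*\omega_X^m\otimes\cL^l$ is globally generated whenever $m\ge1$ and $l\ge m(n+1)$.
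\end{conj}

Popa and Schnell proved this for globally generated $\cL$ \cite[Theorem~1.4]{PS14}.
In positive characteristic even that case fails: Shentu and Zhang~\cite{SZ20} noticed that a fibration of Moret-Bailly is a counterexample with $m=1$.
Ejiri~\cite{Eji19} recovered the bound under two conditions on the canonical ring of the generic fiber.
Our aim is to give an elementary proof of his theorem.

In this introduction $k$ is an algebraically closed field of characteristic $p>0$, and $f:X\to Y$ is a surjective morphism from a smooth projective variety to a projective variety of dimension $n$.
It may be inseparable.
We write $X_\eta$ for the generic fiber, and $S^0\subseteq H^0$ for Schwede's space of Frobenius stable sections~\cite{Sch14}.

\begin{thm}[\textup{\cite[Theorem~1.3]{Eji19}}]\label{thm:main}
Let $m_0$ be a positive integer, and assume that
\begin{itemize}
\item[(i)] the $k(\eta)$-algebra $\bigoplus_{m\ge0}H^0(X_\eta,\omega_{X_\eta}^m)$ is finitely generated;
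\item[(ii)] $S^0(X_\eta,\omega_{X_\eta}^m)=H^0(X_\eta,\omega_{X_\eta}^m)$ for all $m\ge m_0$.
\end{itemize}
If $\cL$ is a big and globally generated line bundle on $Y$, then
$$
f_*\omega_X^m\otimes\cL^l
$$
is generically globally generated for all $m\ge m_0$ and $l\ge m(n+1)$.
\end{thm}

The proof in \cite{Eji19} rests on a numerical invariant of coherent sheaves, defined through the iterates of a separable endomorphism of $\bP^n$.
The simplest earlier argument that we know is the proof of \cite[Theorem~3.3]{Eji22a}, which Ejiri bases on an idea of the referee of \cite{Eji19}.
It is written for fibers with ample log canonical divisor, but it adapts to Theorem~\ref{thm:main}.
One fixes a degree $\mu$, and approximates the direct image of degree $p^e(m-1)+1$ by a symmetric power of the one of degree $\mu$, tensored with a remainder sheaf.
One then lets $e\to\infty$ and applies Serre vanishing and Castelnuovo--Mumford regularity.
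This bounds the least generating twist in degree $\mu$, and a second application bounds it in the other degrees.
See \cite{Eji22b} for a variant, and \cite{Onu24} for an analog in mixed characteristic.

We treat all degrees at once, so that there is no remainder and $e=1$ is enough.
After a projection we may take $Y=\bP^n$.
Let $d_m\ge0$ be the least extra twist that makes $(f_*\omega_X^m)(m(n+1))$ generically generated.
Counting degrees of monomials gives
$$
p\,d_m\le d_{p(m-1)+1}.
$$
Finite generation implies that $d_m/m$ has a maximum on $m\ge m_0$.
Since $p(m-1)+1<pm$, the maximum is zero, and this is the theorem.

Two of the ideas here are borrowed.
The study of a least generating twist comes from \cite{PS14}, and is also used in \cite{Eji22a}.
The fact that a $p^{-1}$-linear map contracts the degrees of generators over a polynomial ring goes back to Anderson~\cite{And00}; see also \cite{BMS08} and the survey \cite{BS13}.
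What we add is to apply this contraction once, with its exact constant, in the degree where $d_m/m$ is largest.

The same argument gives \cite[Theorems~1.4 and~1.5]{Eji19}, on the relatively ample case (Corollary~\ref{cor:ample}).
In \cite{Eji19}, Theorem~\ref{thm:main} is a special case of a statement about pairs over $F$-finite fields, in which an endomorphism is part of the hypotheses \cite[Theorem~6.3]{Eji19}.
We prove both parts of that statement too (Theorem~\ref{thm:general}).
For non-projective bases we make explicit a condition that is used in its original proof and cannot be dropped (Remark~\ref{rem:open} and Example~\ref{eg:open}).

Section~\ref{section:notation} fixes notation, and Section~\ref{section:algebras} contains the argument above.
Theorem~\ref{thm:main} is deduced in Subsection~\ref{subsection:main}.
Subsection~\ref{subsection:general} treats the general statement and is not needed for Theorem~\ref{thm:main}.

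\section{Notation and conventions}\label{section:notation}

We work over a field $k$ of characteristic $p>0$ with $[k:k^p]<\infty$.
Varieties are integral and quasi-projective, and points need not be closed.
We write $F^e$ for the $e$-th iterate of the absolute Frobenius morphism, where $e\ge1$, and we always put $q=p^e$.

A coherent sheaf $\cG$ on $Y$ is \emph{generated at} $y\in Y$ if its global sections generate the $\cO_{Y,y}$-module $\cG_y$.
This property passes to tensor products, symmetric powers and pullbacks, and to the target of a morphism that is surjective at $y$.
We also use two standard facts.
\begin{itemize}
\item[(G1)] Let $g:Y\to U$ be proper and let $g^{-1}(z)$ be finite.
Then $g$ is finite over a neighborhood of $z$.
Hence $g^*g_*\cG\to\cG$ is surjective along $g^{-1}(z)$, and $g_*$ takes morphisms surjective along $g^{-1}(z)$ to morphisms surjective at $z$.
\item[(G2)] If $\cG$ and $F^e_*\cE$ are generated at $y$, then so is $F^e_*(\cG\otimes\cE)$.
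Indeed, a morphism $\bigoplus\cO_Y\to\cG$ surjective at $y$ induces a morphism $\bigoplus F^e_*\cE\to F^e_*(\cG\otimes\cE)$ surjective at $y$.
\end{itemize}

\section{Graded algebras with trace maps}\label{section:algebras}

Fix an integer $m_0\ge1$ and one power $q=p^e$.
For Theorem~\ref{thm:main} we take $q=p$.

\begin{defn}\label{defn:dagger}
Let $\cF=\bigoplus_{m\ge0}\cF_m$ be a commutative graded $\cO_Y$-algebra on a variety $Y$, with each $\cF_m$ coherent.
We say that $\cF$ \emph{satisfies $(\dagger)$ at} $y\in Y$ if
\begin{itemize}
\item[(A)] the stalk of $\cF$ at $y$ is a finitely generated $\cO_{Y,y}$-algebra, and
\item[(B)] for every $m\ge m_0$ there is a morphism $F^e_*\cF_{q(m-1)+1}\to\cF_m$ of $\cO_Y$-modules that is surjective at $y$.
\end{itemize}
\end{defn}

\begin{lem}\label{lem:pigeonhole}
Let $R=\bigoplus_{m\ge0}R_m$ be a graded ring, finitely generated over $R_0$.
Then there is $\mu\ge m_0$ such that $R_j=R_\mu R_{j-\mu}$ for all $j\gg0$.
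\end{lem}

\begin{proof}
Take homogeneous generators $s_1,\dots,s_N$ of positive degree, and a common multiple $\mu\ge m_0$ of their degrees.
A monomial in the $s_i$ of degree greater than $N\mu$ is divisible by $s_i^{\mu/\deg s_i}$ for some $i$.
\end{proof}

\begin{lem}\label{lem:monomials}
If $U\subseteq\bP^n$ is a locally closed subvariety and $t\ge n(q-1)$, then $F^e_*\cO_U(t)$ is globally generated.
\end{lem}

\begin{proof}
The stalks of this sheaf are quotients of those of $F^e_*\cO_{\bP^n}(t)$, so we may assume $U=\bP^n$.
By symmetry it suffices to work on the chart $x_0\ne0$, with coordinates $u_j=x_j/x_0$.
Every monomial in the $u_j$ is a $q$-th power times a monomial $u^\alpha$ with $0\le\alpha_j\le q-1$.
Thus the sections $c\,u^\alpha x_0^t$ with $c\in k$ generate $F^e_*\cO(t)$ on the chart.
They are global sections because $|\alpha|\le t$.
\end{proof}

\begin{prop}\label{prop:key}
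Let $U\subseteq\bP^n$ be a locally closed subvariety, and let $\cF$ be a graded $\cO_U$-algebra that satisfies $(\dagger)$ at $y$.
Then $\cF_m(l)$ is generated at $y$ for all $m\ge m_0$ and $l\ge m(n+1)$.
\end{prop}

\begin{proof}
For $m\ge m_0$, let $d_m$ be the least integer $d\ge0$ such that $\cF_m(m(n+1)+d)$ is generated at $y$.
It exists, and every larger $d$ has the same property, because $\cO(1)$ is very ample.
We must show that all $d_m$ are zero.

By (A) and Lemma~\ref{lem:pigeonhole}, for all $j\gg0$ we have $d_j\le d_\mu+d_{j-\mu}$, and therefore
$$
\frac{d_j}{j}\le\max\left\{\frac{d_\mu}{\mu},\ \frac{d_{j-\mu}}{j-\mu}\right\}.
$$
By induction on $j$, the sequence $(d_j/j)_{j\ge m_0}$ attains a maximum, say at $j=m$.

Suppose that $d_m\ge1$, and put $m'=q(m-1)+1$.
Since $m\le m'<qm$, we have
$$
d_{m'}\le\frac{m'}{m}\,d_m<q\,d_m.
$$
So $\cG:=\cF_{m'}(m'(n+1)+qd_m-1)$ is generated at $y$.
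By Lemma~\ref{lem:monomials} and (G2), so is $F^e_*\big(\cG(n(q-1))\big)$.
Now
$$
m'(n+1)+qd_m-1+n(q-1)=q\big(m(n+1)+d_m-1\big),
$$
so by the projection formula the last sheaf is $(F^e_*\cF_{m'})(m(n+1)+d_m-1)$.
Then (B) shows that $\cF_m(m(n+1)+d_m-1)$ is generated at $y$, contrary to the definition of $d_m$.
Hence the maximum is zero.
\end{proof}

\section{Positivity of direct images}\label{section:direct}

\subsection{The main theorem}\label{subsection:main}

Let $k$ and $f:X\to Y$ be as in the introduction.
Tensor the trace map $F_*\omega_X\to\omega_X$ with $\omega_X^{m-1}$ and apply $f_*$.
This gives
$$
\tau_m:F_*f_*\omega_X^{p(m-1)+1}\longrightarrow f_*\omega_X^m.
$$
We have $\omega_X|_{X_\eta}\cong\omega_{X_\eta}$, and the trace map of $X$ localizes to that of $X_\eta$.
By definition, $S^0(X_\eta,\omega_{X_\eta}^m)$ is the intersection of the images in $H^0(X_\eta,\omega_{X_\eta}^m)$ of all iterated traces.
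In particular it lies in the image of $(\tau_m)_\eta$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
General sections $s_0,\dots,s_n$ of $\cL$ have no common zero, so they define $g:Y\to\bP^n$ with $g^*\cO(1)\cong\cL$.
As $\cL$ is big, $g$ is surjective and generically finite.
Thus $g^{-1}(\zeta)=\{\eta\}$ for the generic point $\zeta$ of $\bP^n$.

Put $\cF_m=g_*f_*\omega_X^m$.
The stalk of $\cF=\bigoplus_m\cF_m$ at $\zeta$ is the algebra in (i), and $k(\eta)$ is finite over $k(\zeta)$, so (A) holds at $\zeta$.
By (ii), the maps $g_*\tau_m$ give (B) with $q=p$.
By Proposition~\ref{prop:key}, the sheaf $\cF_m(l)\cong g_*(f_*\omega_X^m\otimes\cL^l)$ is generated at $\zeta$ for $m\ge m_0$ and $l\ge m(n+1)$.
By (G1), $f_*\omega_X^m\otimes\cL^l$ is generated at $\eta$.
\end{proof}

\begin{cor}[\textup{\cite[Theorems~1.4 and~1.5]{Eji19}}]\label{cor:ample}
Let $\cL$ be ample and globally generated.
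If $\omega_X$ is $f$-ample \textup{(}resp.\ $\omega_{X_\eta}$ is ample\textup{)}, then $f_*\omega_X^m\otimes\cL^l$ is globally \textup{(}resp.\ generically globally\textup{)} generated for all $m\gg0$ and $l\ge m(n+1)$.
\end{cor}

\begin{proof}
The morphism $g$ above is now finite.
Put $h=g\circ f$.
In the first case $\omega_X$ is $h$-ample, so $\bigoplus_mh_*\omega_X^m$ satisfies (A) everywhere.
Let $\mathcal K$ be the kernel of the surjection $F_*\omega_X\to\omega_X$.
Serre vanishing gives $R^1h_*(\mathcal K\otimes\omega_X^{m-1})=0$ for $m\gg0$, so (B) holds everywhere with one $m_0$.
Apply Proposition~\ref{prop:key} and (G1).
In the second case, argue in the same way at $\zeta$ only.
\end{proof}

\subsection{The general form}\label{subsection:general}

We first recall the terms in the statement.
Let $\cG$ be a coherent sheaf and $D$ a $\bQ$-Cartier divisor on a variety.
The set $\bB(\cG+D)$ consists of the points at which $S^t(\cG)(tD)$ is not generated for any $t>0$ with $tD$ Cartier.
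We omit $\cG$ when it is the structure sheaf.
Put
$$
\bB_-(\cG+D)=\bigcup_A\bB(\cG+D+A),\qquad \bB_+(D)=\bigcap_A\bB(D-A),
$$
where $A$ runs over the ample $\bQ$-Cartier divisors.
By noetherianity, for any $\bQ$-Cartier divisor $B$ we have $\bB(D-\delta B)\subseteq\bB_+(D)$ for all small rational $\delta>0$.
We need one more standard fact.
\begin{itemize}
\item[(G3)] If $D$ is Cartier and $y\notin\bB_+(D)$, then $\cG(cD)$ is generated at $y$ for all $c\gg0$.
\end{itemize}
To see this, write $sD\sim A+E$ with $A$ ample and $\cO(E)$ generated at $y$.
For $c=su+v$ with $0\le v<s$ we have $\cG(cD)\cong\cG(vD+uA)\otimes\cO(uE)$, and the first factor is globally generated for $u\gg0$.

\begin{defn}[\textup{cf.\ \cite[Definition~5.1]{Eji19}}]\label{defn:star}
Let $H$ be a Cartier divisor on a variety $Y$, let $S$ be a non-empty set of points of $Y$, and let $a\in\bQ_{\ge0}$.
\emph{Condition $(\ast)_a$} for $(S,H)$ asks for a smooth projective variety $Z$, a projective morphism $g:Y\to U$ to an open subset $U\subseteq Z$, a Cartier divisor $L$ on $Z$, and a finite flat endomorphism $\pi$ of $Z$, with the following properties.
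\begin{itemize}
\item $H\sim g^*L$, and $\pi^*L\sim rL$ for an integer $r\ge2$.
\item For each $z\in g(S)$, the fiber $g^{-1}(z)$ is finite and contained in $S$, every iterate of $\pi$ is \'etale over a neighborhood of $z$, and $z\notin\bB_+(L)\cup\bB_-(K_Z+aL)$.
\end{itemize}
\end{defn}

For example, $Z=\bP^n$ leads to $a=n+1$, and an abelian variety leads to $a=0$ \cite[Examples~5.6 and~5.8]{Eji19}.

Let $X$ be an equidimensional quasi-projective $k$-scheme that is $S_2$ and Gorenstein in codimension one.
Divisors on $X$ are taken to be Cartier in codimension one, as in \cite[\S2]{Eji19}.
Let $\Delta$ be an effective $\bQ$-divisor with $i\Delta$ integral for some $i>0$ prime to $p$, and let $f:X\to Y$ be a projective morphism.
Put
$$
\cF_m=f_*\cO_X(m(K_X+\Delta))\ \text{ if }i\mid m,\qquad \cF_m=0\ \text{ otherwise}.
$$
Suppose $i\mid m$ and $q\equiv1\pmod i$.
Apply $\mathcal Hom(-,\cO_X(m(K_X+\Delta)))$ to $\cO_X\to F^e_*\cO_X((q-1)\Delta)$ and push forward by $f$.
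By duality for $F^e$ this gives a trace map
\begin{equation}\label{eq:trace}
F^e_*\cF_{q(m-1)+1}\longrightarrow\cF_m.
\end{equation}
Let $\cF_m^{\mathrm{st}}$ be the intersection of the images over all such $q$.
It is the sheaf $S^0f_*(\sigma(X,\Delta)\otimes\cO_X(m(K_X+\Delta)))$ of Hacon and Xu~\cite{HX15}.

\begin{thm}[\textup{cf.\ \cite[Theorem~6.3]{Eji19}}]\label{thm:general}
Let $Y$ be a dense open subset of a projective variety $W$ of dimension $n$, let $(S,H)$ satisfy $(\ast)_a$, and let $m_0\ge1$.
Assume that at each point $y\in S$
\begin{itemize}
\item[(i)] the stalk of $\cF=\bigoplus_m\cF_m$ is a finitely generated $\cO_{Y,y}$-algebra;
\item[(ii)] the stalks of $\cF_m^{\mathrm{st}}$ and $\cF_m$ agree for all $m\ge m_0$ with $i\mid m$.
\end{itemize}
Then the following hold for every $m\ge m_0$.
\begin{itemize}
\item[(1)] $\bB_-(\cF_m+lH)\cap S=\emptyset$ for every rational $l\ge am$.
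\item[(2)] Suppose that $H=H'|_Y$ for a big Cartier divisor $H'$ on $W$ with $|H'|$ free.
Then $\cF_m(lH)$ is generated at each point of $S\setminus\bB_+(H')$ for every integer $l>a(m-1)+n$.
\end{itemize}
\end{thm}

\begin{rem}\label{rem:open}
In \cite{Eji19} the algebra $\bigoplus_mf_*\cO_X(\lfloor m(K_X+\Delta)\rfloor)$ is assumed to be finitely generated.
This implies (i), since $\cF$ is a Veronese subalgebra.

The set $S\setminus\bB_+(H')$ equals $S$ if $S$ consists of the generic point, because $H'$ is big.
It also equals $S$ if $Y=W$.
Indeed, for $A$ ample on $Y$ and $y\in S$, apply (G3) to $g_*\cO_Y(-A)$ and $L$; by (G1), $\cO_Y(cH-A)$ is generated at $y$ for $c\gg0$.
The statement in \cite{Eji19} does not remove $\bB_+(H')$, but its proof rests on \cite[Proposition~4.10]{Eji19}, which does.
Example~\ref{eg:open} shows that this is necessary when $Y\ne W$.
\end{rem}

The devices of pulling back by $\pi^d$ and descending, and of finishing with a high power of Frobenius, are taken from \cite[Lemmas~4.9 and~5.17, Proposition~5.15]{Eji19}.
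Step~2 below is the usual pullback of Cartier structures (cf.\ \cite{BB11}).
We prove all that we use.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Fix $y\in S$ and put $z=g(y)$.
We first prove that
\begin{equation}\label{eq:claim}
y\notin\bB(\cF_m+bmH)\quad\text{for all $m\ge m_0$ and all rational $b>a$.}
\end{equation}
This gives (1): for an ample $\bQ$-divisor $A$ on $Y$, choose $b>l/m$ so that $A-(bm-l)H$ is ample.

\smallskip\noindent{\bf Step 1.} \emph{Pushing forward.}
Fix one $q\equiv1\pmod i$.
By (i), (ii) and \eqref{eq:trace}, $\cF$ satisfies $(\dagger)$ at the finitely many points of $g^{-1}(z)$.
Then $\cG=g_*\cF$ satisfies $(\dagger)$ at $z$.
Indeed, (B) follows from (G1).
For (A), take a bound for the degrees of generators at all points of $g^{-1}(z)$.
The stalk of $\cG$ is generated in these degrees over the semilocal ring $(g_*\cO_Y)_z$, as one checks at its maximal ideals, and this ring is finite over $\cO_{U,z}$.

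\smallskip\noindent{\bf Step 2.} \emph{Pulling back.}
Let $\rho=\pi^d$, $T=\rho^{-1}(z)$ and $\omega_\rho=\cO_Z(K_Z-\rho^*K_Z)$.
For a coherent sheaf $\cE$ on $U$, duality for the finite flat morphism $\rho$ gives $\rho^!\cE\cong\rho^*\cE\otimes\omega_\rho$.
There is a natural morphism
$$
\theta:F^e_*\rho^!\cE\longrightarrow\rho^!F^e_*\cE.
$$
On an affine chart $R\to R'$ of $\rho$, with $\cE$ given by a module $E$, it is the map
$$
\mathrm{Hom}_{F^e_*R}(F^e_*R',F^e_*E)\to
\mathrm{Hom}_{F^e_*R}(R'\otimes_RF^e_*R,F^e_*E)=\mathrm{Hom}_R(R',F^e_*E)
$$
induced by the relative Frobenius $R'\otimes_RF^e_*R\to F^e_*R'$.
So $\theta$ is an isomorphism where $\rho$ is \'etale, in particular along $T$.

Consider the graded algebra with pieces $\cG'_m=\rho^*\cG_m\otimes\omega_\rho^m$ on $\rho^{-1}(U)$.
Take $\cE=\cG_{q(m-1)+1}$ and tensor $\theta$ with $\omega_\rho^{m-1}$.
For $m\ge m_0$ we get morphisms
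$$
F^e_*\cG'_{q(m-1)+1}\longrightarrow(\rho^*F^e_*\cG_{q(m-1)+1})\otimes\omega_\rho^m\longrightarrow\cG'_m,
$$
both surjective along $T$.
Thus $\cG'$ satisfies $(\dagger)$ along $T$.
Fix an embedding $Z\subseteq\bP^N$, independent of $d$, with hyperplane class $A$.
Put $B=K_Z+(N+1)A$.
By Proposition~\ref{prop:key},
\begin{equation}\label{eq:upstairs}
(\rho^*\cG_m)\big(m(B-\rho^*K_Z)\big)\ \text{ is generated along }T.
\end{equation}

\smallskip\noindent{\bf Step 3.} \emph{Descending.}
Write $b=a+3\varepsilon$, and choose $d$ so large that $\bB(\varepsilon r^dL-B)\subseteq\bB_+(L)$.
We have
$$
(a+2\varepsilon)\rho^*L\sim_{\bQ}(B-\rho^*K_Z)+\rho^*\big(K_Z+(a+\varepsilon)L\big)+(\varepsilon r^dL-B).
$$
The stable base loci of the last two terms miss $T$.
This follows from the inclusions
\begin{gather*}
\bB(K_Z+(a+\varepsilon)L)\subseteq\bB_-(K_Z+aL)\cup\bB_+(L),\\
\bB_+(L)=\bB_+(\rho^*L)\subseteq\rho^{-1}(\bB_+(L)),
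\end{gather*}
where the second holds because $\rho^*A$ is ample.
Put $\cE_t=S^t(\cG_m)(tm(a+2\varepsilon)L)$.
By \eqref{eq:upstairs}, for all sufficiently divisible $t$ there is a morphism $\bigoplus\cO\to\rho^*\cE_t$ surjective along $T$.
Tensor it with $\omega_\rho$, push forward, and compose with the trace $\rho_*\omega_\rho\cong(\rho_*\cO_Z)^\vee\to\cO_Z$.
This trace is onto because $\rho$ is faithfully flat.
We obtain a morphism
$$
\bigoplus(\rho_*\omega_\rho)|_U\longrightarrow\cE_t
$$
that is surjective at $z$.
By (G3), $(\rho_*\omega_\rho)(tm\varepsilon L)$ is generated at $z$ for large $t$.
Hence so is $S^t(\cG_m)(tmbL)$.
Pulling back by $g$ and using (G1) proves \eqref{eq:claim}.

\smallskip\noindent{\bf Step 4.} \emph{Monomials on $W$.}
We turn to (2), so let $y\notin\bB_+(H')$.
We show that there is a constant $c_1$ such that, for every $e$,
\begin{equation}\label{eq:c1}
F^e_*\cO_Y(sH)\ \text{ is generated at $y$ whenever }s\ge nq+c_1.
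\end{equation}
Let $\varphi:W\to W_1$ be the first map in the Stein factorization of the morphism given by $|H'|$.
Then $H'\sim\varphi^*H_1$ with $H_1$ ample and free.
The divisor $H'$ is $\bQ$-linearly equivalent to an ample divisor plus an effective one that misses $y$.
Since $H'$ is trivial on the fibers of $\varphi$, the point $y$ is isolated in its fiber.
The fibers are connected and $\varphi_*\cO_W=\cO_{W_1}$, so $\varphi$ is an isomorphism over a neighborhood of $\varphi(y)$.

It therefore suffices to show that $F^e_*\cO_{W_1}(sH_1)$ is globally generated.
If $k$ is finite we may check this after a finite extension of $k$, since $F^e_*$ commutes with \'etale base change.
So we may assume that there is a finite morphism $\nu:W_1\to\bP^n$ with $\nu^*\cO(1)\cong\cO(H_1)$.
Choose $c_1$ with $(\nu_*\cO_{W_1})(c_1)$ globally generated.
By Lemma~\ref{lem:monomials} and (G2), $\nu_*F^e_*\cO_{W_1}(sH_1)$ is globally generated for $s\ge nq+c_1$.
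Now (G1) gives \eqref{eq:c1}.

\smallskip\noindent{\bf Step 5.} \emph{Proof of \textup{(2)}.}
Choose a rational $b>a$ with $l>b(m-1)+n$.
Let $\mu$ be given by Lemma~\ref{lem:pigeonhole} for the stalk of $\cF$ at $y$.
By \eqref{eq:claim}, there is $t>0$ with $t\mu b\in\mathbb Z$ such that $S^t(\cF_\mu)(t\mu bH)$ is generated at $y$.
Every $j\ge0$ can be written as $j=ut\mu+v$, with $u,v\ge0$ and $v$ bounded independently of $j$, so that
$$
S^t(\cF_\mu)^{\otimes u}\otimes\cF_v\longrightarrow\cF_j
$$
is surjective at $y$.
By (G3) and the freeness of $|H|$, there is then an integer $c_2$ such that $\cF_j((\lfloor bj\rfloor+c_2)H)$ is generated at $y$ for all $j$.

Take $j=q(m-1)+1$, where now $q\equiv1\pmod i$ is so large that
$$
ql-\lfloor bj\rfloor-c_2\ge nq+c_1.
$$
By \eqref{eq:c1} and (G2), the sheaf $F^e_*(\cF_j(qlH))\cong(F^e_*\cF_j)(lH)$ is generated at $y$.
By (ii), the trace map \eqref{eq:trace} is surjective at $y$.
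Hence $\cF_m(lH)$ is generated at $y$.
\end{proof}

\begin{eg}\label{eg:open}
We show that (2) can fail at a point of $S\cap\bB_+(H')$.
Let $k$ be algebraically closed.
Let $X=Y$ be the total space of $\cO(4)\oplus\cO(-1)$ over $\bP^1$, with fiber coordinates $w$ and $v$ of degrees $4$ and $-1$.
Let $f$ be the identity, $\Delta=0$ and $m=m_0=1$, so that (i) and (ii) hold.
Let $H$ be a fiber over $\bP^1$, and let $S=\{y\}$ for a closed point $y$ of the zero section $C$.
Since $(K_Y+4H)\cdot C=-1$, the sheaf $\omega_Y(4H)$ is not generated at $y$, although $4>\dim Y$.

The sections $x_0,x_1,vx_0^2,wv^3$ of $\cO_Y(H)$ define a birational morphism $Y\to\bP^3$.
Extending it to a projective compactification $W$ gives a big and free $H'$ with $H'|_Y\sim H$.

It remains to check $(\ast)_a$.
Let $Z=\mathbb F_4\times\bP^2$.
Let $E$, $\Phi$ and $P$ be the pullbacks of the negative section of $\mathbb F_4$, of a fiber of $\mathbb F_4$, and of a line in $\bP^2$.
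Then $U=Z\setminus(E\cup P)$ is the total space of $\cO(4)\oplus\cO^{\oplus2}$, and $\cO(-1)\subseteq\cO^{\oplus2}$ gives a closed immersion $g:Y\to U$.
Put $L=\Phi+E+P$, so that $g^*L\sim H$.
As $5L-4E$ is ample, $\bB_+(L)\subseteq E$, and $\bB_-(K_Z+aL)\subseteq E$ for $a\gg0$.
The automorphism group of $Z$ is transitive on $Z\setminus E$, so $Z$ has a toric structure whose open torus contains $g(y)$.
For $\pi$ take the toric $r$-th power map, with $r\ge2$ prime to $p$.
\end{eg}

\end{document}
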